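\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}

\begin{document}

\title{Scott Sentences for Trees of Tuples,\\ without Forcing or Jump Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Friedman-Stanley embedding replaces a countable structure $\A$ by its labeled tree of tuples $T_\A$. Gonzalez and Knight proved that $\A$ has a computable $\Pi_\alpha$ Scott sentence exactly when $T_\A$ does. They also proved that, for $\alpha$ computable in $X$, the trees coming from graphs of Scott rank at most $\alpha$ form a complete $X$-effective $\Pi_{2\alpha+2}$ class. We give short proofs of both theorems. The first theorem and the upper bound in the second come from one elementary path construction, with no forcing. The lower bound comes from one recursion on $\alpha$, based on finite sets of even and odd size, with no jump inversion.
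\end{abstract}

\section{Introduction}

One way to measure the difficulty of a classification problem is to ask which other problems can be translated into it. For countable structures, Friedman and Stanley \cite{FS} made this precise using Borel maps that preserve isomorphism and non-isomorphism. To translate arbitrary structures into trees, they passed from a structure to the tree of its finite tuples. We work with the labeled version $T_\A$ of this tree, from \cite{HTM}.

The tree determines $\A$ up to isomorphism, but it need not compute a copy of $\A$ (see \cite{HTM,GHK}). Moreover, by work of Gao \cite{Gao}, the class $\TT$ of copies of the trees $T_\A$, for graphs $\A$, is not Borel. Even so, Gonzalez and Rossegger \cite{GR} showed that $\A$ and $T_\A$ always have equal Scott rank. The two theorems below are due to Gonzalez and Knight \cite{GK}. Our contribution is the proofs.

\bigskip
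\noindent
\textbf{Theorem A}. Let $L$ be a finite relational language, let $\A$ be a countably infinite $L$-structure, and let $\alpha\geq 2$ be a computable ordinal. Then $\A$ has a computable $\Pi_\alpha$ Scott sentence iff $T_\A$ has one. Each sentence can be found effectively from the other. The same holds relative to any oracle.

\bigskip
\noindent
\textbf{Remark}: Limit ordinals are included. Nothing is lost by taking $\alpha\geq 2$, since a $\Pi_1$ sentence true in $\A$ or in $T_\A$ has a finite model.

\bigskip

Write $\TT^\alpha$ for the class of copies of trees $T_\A$ such that $\A$ has Scott rank at most $\alpha$.

\bigskip
\noindent
\textbf{Theorem B}. Let $L$ be the language of graphs, and let $\alpha\geq 1$ be an $X$-computable ordinal. Then $\TT^\alpha$ is $X$-effective $\Pi_{2\alpha+2}$, and every $X$-effective $\Pi_{2\alpha+2}$ subset of $2^\omega$ reduces to it by an $X$-computable operator.

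\bigskip

In \cite{GK}, Theorem A is proved by developing forcing on the tree and then axiomatizing ``agreement'' and ``permutation'' properties of the forcing relation. In Section 2, we instead evaluate formulas at a node by the ordinary truth definition, letting a quantifier move to a successor of the node. Negation is then classical, no permutation axiom is needed, and one induction replaces the forcing lemmas. The idea of reading formulas about $\A$ in $T_\A$ is already present in \cite{GR,GK}, and our path construction is Henkin's method of witnesses.

For the upper bound in Theorem B, the argument in \cite{GK} studies $\alpha$-generic paths, bounds the ranks of the structures they give, and proves that these structures are all isomorphic. In Section 3, we keep the back-and-forth relations on nodes and the support condition from \cite{GK}. However, we need only one path, and we prove nothing about these relations in an arbitrary tree beyond counting their quantifiers.

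The lower bound is proved in \cite{GK} in four cases, according to the form of $\alpha$. The tools include Harrison-Trainor's unfriendly jump inversion \cite{HT} and the Ash-Knight theorem on pairs of structures. Andrews, Gonzalez, and Zhu \cite{AGZ} obtain the hardness of bounded Scott rank from a transfinite extension of unfriendly jump inversion. Related index set calculations, also using jump inversion, are in \cite{FRT}. In Section 4, we give a direct construction. The idea of coding $2\alpha$ quantifiers in structures that differ at level $\alpha$ comes from \cite{HT,AGZ}. Those papers code into two fixed structures. We let both structures vary with the input and control only whether they are isomorphic. An infinite disjunction can then be handled by comparing even sets with odd sets. That device is old: it appears in the graphs of Cai, F\"urer, and Immerman \cite{CFI}, in the OR-function for graph isomorphism \cite{KST}, and, in computable structure theory, in work of Turetsky \cite{Tur}.

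\subsection{Background}

We fix notation and state the results that we quote. They are general facts about infinitary logic and coding in graphs, and they also serve as background in \cite{GK}. Throughout, $L$ is a finite relational language, and $Mod(L)$ is the class of $L$-structures with universe $\omega$.

\subsubsection{Trees of tuples}

The language $L^*$ has a unary function symbol $p$ and a unary predicate $U_D$ for each complete atomic $L$-type $D(x_1,\ldots,x_n)$ of distinct elements. A \emph{labeled tree} is a countable $L^*$-structure with the following properties.
\begin{enumerate}
\item The function $p$ is the predecessor function of a rooted tree with no terminal nodes, and $p$ fixes the root.
\item Each node $t$ has exactly one label $U_D$, and the variables of $D$ are $x_1,\ldots,x_{|t|}$, where $|t|$ is the level of $t$.
\item The label of a node extends the label of its predecessor.
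\end{enumerate}
These conditions are computable $\Pi_2$. ``Successor'' always means immediate successor. A path $t_0,t_1,\ldots$ from the root determines an $L$-structure on $\{1,2,\ldots\}$, in which the atomic type of $(1,\ldots,n)$ is the label of $t_n$.

\begin{defn}
The nodes of $T_\A$ are the sequences $((a_1,k_1),\ldots,(a_n,k_n))$, where $a_1,\ldots,a_n$ are distinct elements of $\A$ and $k_1,\ldots,k_n\in\omega$. Such a node \emph{represents} $(a_1,\ldots,a_n)$ and is labeled with the atomic type of this tuple. The function $p$ deletes the last entry.
\end{defn}

The map $\A\mapsto T_\A$ is computable. If $T_\A\cong T_\B$, then $\A\cong\B$. To see this, attend to the two sides alternately to build a path that lists all of $\A$ and whose image lists all of $\B$. The labels show that matching the two lists is an isomorphism.

\subsubsection{Infinitary formulas and back-and-forth relations}

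We use the classes $\Sigma_\beta$ and $\Pi_\beta$ of $L_{\omega_1\omega}$-formulas, and their computable versions, as in \cite{AK}. A computable ordinal $\alpha$ comes with a fixed notation, so that the computable formulas of levels below $\alpha$ can be listed effectively. For $\beta\geq 1$, we count $\exists y\,\theta$ as $\Sigma_\beta$ when $\theta$ is $\Sigma_\beta$, and dually.

For tuples of equal length, $(\A,\bar a)\leq_0(\B,\bar b)$ means that $\bar a$ and $\bar b$ satisfy the same atomic formulas. For $\beta>0$, $(\A,\bar a)\leq_\beta(\B,\bar b)$ means that for all $\gamma<\beta$ and all $\bar d$, there is $\bar c$ with $(\B,\bar b\bar d)\leq_\gamma(\A,\bar a\bar c)$. We write $\equiv_\beta$ when $\leq_\beta$ holds in both directions. The relations get stronger as $\beta$ grows. We use the easy half of Karp's theorem \cite{Karp}: if $(\A,\bar a)\leq_\beta(\B,\bar b)$, then every $\Pi_\beta$ formula true of $\bar a$ is true of $\bar b$.

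\subsubsection{Scott rank}

A \emph{Scott sentence} for $\A$ is a sentence whose countable models are exactly the copies of $\A$. The \emph{Scott rank} $SR(\A)$ is the least $\alpha\geq 1$ such that the orbit of every tuple is defined by a $\Sigma_\alpha$ formula. If $SR(\A)\leq\alpha$, then, by Karp's theorem, $\bar a\leq_\alpha\bar b$ holds in $\A$ iff $\bar a$ and $\bar b$ lie in the same orbit.

\begin{thm}[Montalb\'an \cite{Mon}]\label{mon}
For $\alpha\geq 1$, a countable structure has Scott rank at most $\alpha$ iff it has a $\Pi_{\alpha+1}$ Scott sentence. For $\A\in Mod(L)$, it is equivalent that no tuple is $\alpha$-free. That is, for each $\bar a$ there are $\beta<\alpha$ and $\bar b$ such that, for all $\bar a'$ and $\bar b'$, if $\bar a\bar b\leq_\beta\bar a'\bar b'$, then $\bar a\leq_\alpha\bar a'$.
\end{thm}

\begin{thm}[Alvir, Knight, and McCoy \cite{AKM}]\label{akm}
Let $\alpha\geq 2$. In a structure with a computable $\Pi_\alpha$ Scott sentence, each orbit has a computable $\Sigma_\beta$ definition for some $\beta<\alpha$. This relativizes.
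\end{thm}

\subsubsection{Coding in graphs}

The standard coding of a structure in a graph is an effective bi-interpretation, so it preserves Scott rank. See \cite[Chapter VI]{Mbook} and \cite{HTMMM}.

\begin{thm}\label{graphs}
For each computable relational language $L'$, there is a Turing operator taking every structure in $Mod(L')$ to an undirected graph on $\omega$ of the same Scott rank.
\end{thm}

\section{Transferring computable Scott sentences}

We prove the two implications of Theorem A separately, beginning with the easier one. It is an instance of the Pullback Theorem of \cite{KMV}, but here a substitution suffices.

\begin{prop}\label{down}
From a computable $\Pi_\alpha$ Scott sentence $\varphi$ for $T_\A$, we can effectively find one for $\A$.
\end{prop}

\begin{proof}
A node of $T_\B$ is given by a tuple $\bar k$ of numbers and an equally long tuple of distinct elements of $\B$. In $\varphi$, replace each existential quantifier by a disjunction over $\bar k$, followed by existential quantifiers over $|\bar k|$ distinct elements. Treat universal quantifiers dually. Once the tuples $\bar k$ are fixed, each atomic $L^*$-formula becomes a finitary quantifier-free $L$-formula. We obtain a computable $\Pi_\alpha$ sentence that holds in a countably infinite $\B$ iff $T_\B\models\varphi$, that is, iff $\B\cong\A$. Conjoin the computable $\Pi_2$ sentence saying that the universe is infinite.
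\end{proof}

\begin{prop}\label{up}
From a computable $\Pi_\alpha$ Scott sentence $\varphi$ for $\A$, we can effectively find one for $T_\A$.
\end{prop}

The plan for Proposition \ref{up} is as follows. We define satisfaction of $L$-formulas at a node, and we require that it not change along the tree. Every node then lies on a path that gives a model of $\varphi$, so every node describes an orbit of $\A$. Matching nodes by their orbits gives an isomorphism with $T_\A$.

\subsection{Paths and colorings}

The two lemmas in this subsection will be used again in Section 3.

\begin{defn}
A \emph{marked node} in a labeled tree is a pair $(t,\bi)$, where $t$ is a node and $\bi=(i_1,\ldots,i_k)$ is a tuple from $\{1,\ldots,|t|\}$, possibly with repetitions. Its \emph{length} is $k$, and its \emph{atomic type} is the one that the label of $t$ gives to $(x_{i_1},\ldots,x_{i_k})$. Its \emph{one-step extensions} are the marked nodes $(s,\bi j)$, where $s$ is a successor of $t$ and $1\leq j\leq|s|$.
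\end{defn}

In $T_\A$, if $t$ represents $(a_1,\ldots,a_n)$, we say that $(t,\bi)$ \emph{represents} $(a_{i_1},\ldots,a_{i_k})$. Every tuple of $\A$ is represented by some marked node, and we have the following.

\begin{itemize}
\item[$(*)$] If $(t,\bi)$ represents $\bar c$, then its one-step extensions represent exactly the tuples $\bar cd$ with $d\in\A$. Each of these is represented at infinitely many successors of $t$.
\end{itemize}

\begin{lem}[Paths]\label{path}
Let $T$ be a labeled tree, let $t\in T$, and let $\mathcal{W}$ be a countable family of sets of marked nodes. There is a path $(t_n)_{n\in\omega}$ through $t$ with the following property, for all $W\in\mathcal{W}$ and all $\bi$. If $(t_n,\bi)$ has a one-step extension in $W$ for all large $n$, then $(t_n,\bi j)\in W$ for some $n$ and $j$.
\end{lem}

\begin{proof}
List the pairs $(W,\bi)$ so that each occurs infinitely often. Follow the tree from the root to $t$. After that, given $t_n$, look at the $n^{th}$ pair. If $(t_n,\bi)$ is a marked node with a one-step extension $(s,\bi j)\in W$, let $t_{n+1}=s$. Otherwise, let $t_{n+1}$ be any successor of $t_n$.
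\end{proof}

\begin{lem}[Colorings]\label{color}
Let $T$ be a labeled tree, and let $\A$ be countably infinite. Suppose the nodes of $T$ and the tuples of distinct elements of $\A$ are colored, with the root and the empty tuple colored alike. Suppose that whenever $t$ and $\bar a$ have the same color,
\begin{enumerate}
\item the label of $t$ is the atomic type of $\bar a$, and
\item the colors of the successors of $t$ are exactly the colors of the tuples $\bar ab$ with $b\notin\bar a$, and each of these colors occurs on infinitely many successors.
\end{enumerate}
Then $T\cong T_\A$.
\end{lem}

\begin{proof}
Give each node of $T_\A$ the color of the tuple it represents, and match the roots. If two nodes of the same color have been matched, then each color occurs infinitely often among the successors of both, or among the successors of neither. So we can match their successors by a color-preserving bijection. Continuing level by level, we get an isomorphism of trees, and by (1) it preserves labels.
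\end{proof}

\subsection{Satisfaction at a node}

\begin{defn}
For a marked node $(t,\bi)$ and an infinitary $L$-formula $\psi$, we define $t\models\psi(\bi)$ by induction on $\psi$.
\begin{enumerate}
\item An atomic formula holds if it belongs to the atomic type of $(t,\bi)$.
\item Negations and disjunctions have their usual meaning.
\item $t\models\exists y\,\psi(\bi,y)$ if $s\models\psi(\bi,j)$ for some one-step extension $(s,\bi j)$ of $(t,\bi)$.
\end{enumerate}
We read $\bigwedge$ as $\neg\bigvee\neg$ and $\forall$ as $\neg\exists\neg$.
\end{defn}

Moving a negation inward, or moving $\exists$ past a disjunction, does not affect this relation.

\begin{lem}\label{trans}\
\begin{enumerate}
\item[(a)] If $(t,\bi)$ represents $\bar c$ in $T_\A$, then $t\models\psi(\bi)$ iff $\A\models\psi(\bar c)$.
\item[(b)] Given $n$, $\bi$, and a computable $\Sigma_\beta$ (or $\Pi_\beta$) formula $\psi$, we can effectively find an $L^*$-formula of the same complexity that expresses $t\models\psi(\bi)$ for the nodes $t$ at level $n$ of any labeled tree.
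\end{enumerate}
\end{lem}

\begin{proof}
Both parts are inductions on $\psi$. For (a), the quantifier step is $(*)$. For (b), there are only finitely many labels at level $n$, so an atomic formula becomes a finite disjunction of formulas $U_D(t)$. Connectives are left alone. The formula $\exists y\,\psi(\bi,y)$ becomes
\[\bigvee_{1\leq j\leq n+1}\exists s\,\big(p(s)=t\ \&\ s\neq t\ \&\ s\models\psi(\bi,j)\big),\]
and $\forall$ is dual. No alternation is added.
\end{proof}

\subsection{The axioms}

Write the given Scott sentence as $\varphi=\bigwedge_k\forall\bar u_k\,\psi_k(\bar u_k)$, where each $\psi_k$ is computable $\Sigma_\beta$ for some $\beta<\alpha$. Let $\Gamma$ be the set of computable $\Sigma_\beta$ and $\Pi_\beta$ formulas with $\beta<\alpha$. It is closed under subformulas and negation. Let $\varphi_*$ say that $T$ is a labeled tree and that the following hold for all marked nodes $(t,\bi)$.

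\medskip
\noindent
\textbf{Persistence}: If $\psi\in\Gamma$ and $s$ is a successor of $t$, then $t\models\psi(\bi)$ iff $s\models\psi(\bi)$.

\medskip
\noindent
\textbf{Replication}: If $\theta$ is computable $\Sigma_\beta$, with $\beta<\alpha$, and some successor of $t$ satisfies $\theta(1,\ldots,|t|+1)$, then for each $r$, at least $r$ successors do.

\medskip
\noindent
\textbf{Truth}: For each $k$ such that $|\bar u_k|=|\bi|$, we have $t\models\psi_k(\bi)$.

\medskip

Fix the formula, the level of $t$, the tuple $\bi$, and the number $r$. By Lemma \ref{trans}(b), the resulting instance of an axiom is the universal closure of a finite Boolean combination of computable $\Sigma_\beta$ formulas, for some $\beta$ with $1\leq\beta<\alpha$. It is therefore computable $\Pi_{\beta+1}$. The instances can be listed effectively, so $\varphi_*$ is a computable $\Pi_\alpha$ sentence, found effectively from $\varphi$. By Lemma \ref{trans}(a) and the definition of $T_\A$, we have $T_\A\models\varphi_*$.

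\subsection{Completing the proof of Proposition \ref{up}}

Let $T$ be a countable model of $\varphi_*$. Say that a tuple $(a_1,\ldots,a_n)$ of distinct elements of $\A$ \emph{realizes} a node $t$ at level $n$ if, for all $\psi\in\Gamma$ and all $i_1,\ldots,i_k\leq n$,
\[t\models\psi(i_1,\ldots,i_k)\iff\A\models\psi(a_{i_1},\ldots,a_{i_k}).\]

\begin{lem}\label{real}
Every node $t$ of $T$ is realized in $\A$.
\end{lem}

\begin{proof}
Apply Lemma \ref{path} to $t$ and the sets $\{(s,\bj):s\models\psi(\bj)\}$, for $\psi\in\Gamma$. Let $\B$ be the structure determined by the resulting path $(t_n)_{n\in\omega}$. By Persistence, for $\psi\in\Gamma$, the truth value of $t_n\models\psi(\bi)$ is the same for all $n\geq\max\bi$. We show by induction on $\psi$ that it is the truth value of $\B\models\psi(\bi)$.

The steps for atomic formulas, negations, and disjunctions are immediate. Suppose that $t_n\models\exists y\,\psi(\bi,y)$ for all large $n$. By the choice of the path, $t_n\models\psi(\bi,j)$ for some $n$ and $j$, so $\B\models\psi(\bi,j)$. Conversely, suppose that $\B\models\psi(\bi,j)$. For large $n$, we have $t_{n+1}\models\psi(\bi,j)$, and hence $t_n\models\exists y\,\psi(\bi,y)$. This completes the induction.

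The Truth axiom now gives $\B\models\varphi$, so there is an isomorphism from $\B$ to $\A$. The image of $(1,\ldots,|t|)$ realizes $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
It remains to show that $T\cong T_\A$. By Theorem \ref{akm}, each orbit $O$ of $\A$ is defined by a formula $\theta_O$ that is computable $\Sigma_\beta$ for some $\beta$ with $1\leq\beta<\alpha$. Color each tuple by its orbit, and color each node by the orbit of a tuple realizing it. This is well defined, since a node at level $n$ gets an orbit $O$ of $n$-tuples as its color iff it satisfies $\theta_O(1,\ldots,n)$. The root has the color of the empty tuple.

Suppose $t$ and $\bar a$ have the same color, and let $n=|t|$. Then $\bar a$ realizes $t$, which gives condition (1) of Lemma \ref{color}. For (2), let $O$ be an orbit of $(n+1)$-tuples of distinct elements. Since $\exists y\,\theta_O$ is in $\Gamma$,
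\begin{align*}
\bar ab\in O\text{ for some }b
&\iff \A\models\exists y\,\theta_O(\bar a,y)\\
&\iff t\models\exists y\,\theta_O(1,\ldots,n,y)\\
&\iff s\models\theta_O(1,\ldots,n,j)\text{ for some successor $s$ of $t$, some $j$}.
\end{align*}
In the last line, $j$ must be $n+1$, because $s$ is realized in $\A$ and the tuples in $O$ have no repetitions. So the last line says that some successor of $t$ has color $O$. By Replication, infinitely many then do. Lemma \ref{color} gives $T\cong T_\A$.
\end{proof}

Both propositions relativize, so Theorem A is proved. Every $L_{\omega_1\omega}$-sentence is computable in some oracle. Hence, by Theorem \ref{mon}, we also recover the equality $SR(\A)=SR(T_\A)$ from \cite{GR}, and $\TT^\alpha$ consists of the members of $\TT$ of rank at most $\alpha$.

\bigskip
\noindent
\textbf{Remark}: The replication property in \cite{GK} concerns only labels. We need it for formulas. If two orbits of elements have the same atomic type, we may discard all but one of the successors of the root for one of these orbits, along with the nodes above them. This keeps Persistence, Truth, and replication of labels, but it changes the isomorphism type of the tree.

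\bigskip
\noindent
\textbf{Remark}: Theorem A extends to an infinite computable relational language, where labels at level $n$ record only the first $n$ symbols. Let $t\models R(\bi)$ mean that some label at or above $t$ asserts $R(x_{i_1},\ldots,x_{i_k})$. Add to $\varphi_*$ the computable $\Pi_1$ axiom that, for each marked node $(t,\bi)$, no two labels at or above $t$ disagree about this formula. Atomic formulas then have both $\Sigma_1$ and $\Pi_1$ translations. So Lemma \ref{trans}(b) holds for $\beta\geq 1$, and the rest of the proof is unchanged.

\section{Characterizing $\TT^\alpha$}

In this section, we prove the upper bound in Theorem B, for any finite relational $L$. We first characterize $\TT$ by the existence of a certain equivalence relation. For trees in $\TT^\alpha$, we can then say explicitly which relation to use.

\begin{defn}
A \emph{congruence} on a labeled tree is an equivalence relation $\approx$ on the marked nodes with the following properties.
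\begin{enumerate}
\item[(C1)] Equivalent marked nodes have the same length and the same atomic type.
\item[(C2)] If $s$ is a successor of $t$, then $(t,\bi)\approx(s,\bi)$.
\item[(C3)] If $(t,\bi)\approx(t',\bi')$ and $m$ is a one-step extension of $(t,\bi)$, then for infinitely many successors $s'$ of $t'$, there is $j'$ with $m\approx(s',\bi'j')$.
\end{enumerate}
\end{defn}

By $(*)$, the relation of representing tuples in the same orbit is a congruence on $T_\A$. There is a converse.

\begin{lem}\label{cong}
If a labeled tree $T$ has a congruence, then $T\cong T_\B$ for some $\B$.
\end{lem}

\begin{proof}
Apply Lemma \ref{path} to the root and the family of equivalence classes. Let $\B$ be the structure determined by the resulting path $(t_n)_{n\in\omega}$. Color a tuple $\bar b$ of $\B$ by the class of $(t_n,\bar b)$, which by (C2) is the same for all $n\geq\max\bar b$. Color a node $t$ by the class of $(t,(1,\ldots,|t|))$. The root has the color of the empty tuple.

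Suppose $t$ and $\bar b$ have the same color. Condition (1) of Lemma \ref{color} holds by (C1). For (2), first let $W$ be the color of a successor of $t$. By (C3), $(t_n,\bar b)$ has a one-step extension in $W$ for all large $n$. So $W$ is the color of some $\bar bc$, and $c\notin\bar b$ by (C1).

Next, take any $c\notin\bar b$. For large $n$, $(t_{n+1},\bar bc)$ is a one-step extension of $(t_n,\bar b)$. By (C3), for infinitely many successors $s$ of $t$, it is equivalent to some $(s,(1,\ldots,|t|,j))$. By (C1), $j=|s|$, so all of these successors have the color of $\bar bc$. Lemma \ref{color} now applies.
\end{proof}

An \emph{extension} of a marked node is the result of finitely many one-step extensions, possibly none. We copy the back-and-forth relations onto marked nodes $m,m'$ of equal length. Let $m\leq_0m'$ mean that they have the same atomic type. For $\beta>0$, let $m\leq_\beta m'$ mean that for all $\gamma<\beta$ and all extensions $n'$ of $m'$, there is an extension $n$ of $m$ with $n'\leq_\gamma n$. By $(*)$ and induction on $\beta$, two marked nodes of $T_\A$ are related by $\leq_\beta$ iff the tuples they represent are. Therefore, by Theorem \ref{mon}, $T_\A$ has the following property iff $SR(\A)\leq\alpha$.

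\medskip
\noindent
\textbf{$\alpha$-support}: For each marked node $m$, there are $\beta<\alpha$ and an extension $m^+$ of $m$ such that the following holds. Whenever $n$ has the same length as $m$, $n^+$ extends $n$, and $m^+\leq_\beta n^+$, we have $m\leq_\alpha n$.

\begin{thm}\label{upper}
Let $\alpha\geq 1$. A labeled tree is in $\TT^\alpha$ iff $\leq_\alpha$ is a congruence on it and it has $\alpha$-support. If $\alpha$ is $X$-computable, then $\TT^\alpha$ is $X$-effective $\Pi_{2\alpha+2}$.
\end{thm}

\begin{proof}
If $SR(\A)\leq\alpha$, then $T_\A$ has $\alpha$-support. Also, $\leq_\alpha$ is the relation of representing tuples in the same orbit, so it is a congruence. Conversely, if $\leq_\alpha$ is a congruence on $T$, then $T\cong T_\B$ for some $\B$, by Lemma \ref{cong}. Then $\alpha$-support gives $SR(\B)\leq\alpha$.

Now we count quantifiers, relative to $X$. Being a labeled tree is effective $\Pi_2$. In a labeled tree on $\omega$, the set of marked nodes, the extension relations, and $\leq_0$ are uniformly computable from the tree. By induction, $\leq_\beta$ is uniformly $\Pi_{2\beta}$ for $\beta\leq\alpha$. Being an equivalence relation that satisfies (C1) and (C2) is thus a $\Pi_{2\alpha+1}$ condition on $\leq_\alpha$. Condition (C3) has the form $\forall(\Pi_{2\alpha}\rightarrow\forall\exists\,\Pi_{2\alpha})$. The $\alpha$-support property has the form $\forall\exists\forall(\Pi_{2\beta}\rightarrow\Pi_{2\alpha})$, with $\beta<\alpha$. Both are $\Pi_{2\alpha+2}$.
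\end{proof}

\section{Optimality of the bound}

The lower bound in Theorem B follows from a statement about graphs.

\begin{thm}\label{hard}
Let $\alpha\geq 1$ be an $X$-computable ordinal, and let $B\subseteq 2^\omega$ be $X$-effective $\Pi_{2\alpha+2}$. There is an $X$-computable operator taking each $f\in 2^\omega$ to a graph $\A_f$ such that $SR(\A_f)\leq\alpha$ iff $f\in B$.
\end{thm}

\begin{proof}[Proof of Theorem B from Theorem \ref{hard}]
The upper bound is Theorem \ref{upper}. Since $T_\A$ determines $\A$ up to isomorphism, $T_{\A_f}\in\TT^\alpha$ iff $SR(\A_f)\leq\alpha$. So $f\mapsto T_{\A_f}$ reduces $B$ to $\TT^\alpha$.
\end{proof}

By Theorem \ref{graphs}, we may prove Theorem \ref{hard} using any fixed computable relational language. We will build pairs of trees whose isomorphism codes a given statement. One sum of trees handles a universal quantifier, and a second handles an existential quantifier. Together they raise the rank by only one.

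\subsection{Sums of tagged trees}

A \emph{tagged tree} is a countable rooted tree in which each edge carries a natural number, its \emph{tag}. The language has a unary predicate for the root, the tree order $\preceq$, and, for each $k$, the relation ``$y$ is a successor of $x$, along an edge with tag $k$.'' Given tagged trees $\M_i$ and numbers $k_i$, we form the \emph{sum} $\sum_i(k_i,\M_i)$ by taking the disjoint union and joining a new root to the root of each $\M_i$, by an edge with tag $k_i$. We call $\M_i$ a \emph{summand} with tag $k_i$.

To evaluate a formula in the summand with root $v$, restrict its quantifiers to $\{y:v\preceq y\}$ and replace ``$y$ is the root'' by $y=v$. This preserves complexity. In particular, if $\sigma$ is a $\Sigma_\alpha$ sentence, where $\alpha\geq 1$, then so is ``some summand with tag $k$ satisfies $\sigma$.''

\begin{lem}\label{sum}
Let $\M=\sum_i(k_i,\M_i)$.
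\begin{enumerate}
\item[(a)] Suppose each $\M_i$ has rank at most $\alpha$ and satisfies a $\Sigma_\alpha$ sentence $\sigma_i$ that fails in all summands with tag $k_i$ not isomorphic to $\M_i$. Then $SR(\M)\leq\alpha$. If the tags are distinct, we may take $\sigma_i$ to be trivial.
\item[(b)] Let $\N=\sum_i(k_i,\N_i)$. Take $\bar a$ in $\M$ and $\bar b$ in $\N$ such that corresponding entries are both the new root or lie in summands with the same index. Let $\bar a_i$ and $\bar b_i$ be the parts, possibly empty, that lie in $\M_i$ and $\N_i$. If $(\M_i,\bar a_i)\leq_\gamma(\N_i,\bar b_i)$ for all $i$, then $(\M,\bar a)\leq_\gamma(\N,\bar b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $\bar a$, write a $\Sigma_\alpha$ formula that says which entries are the root and asserts the existence of distinct summands, one for each $\M_i$ that $\bar a$ meets. The summand for $\M_i$ is required to have tag $k_i$, to satisfy $\sigma_i$, and to contain the appropriate entries. These entries are required to satisfy, in that summand, a $\Sigma_\alpha$ definition of the orbit of the part of $\bar a$ in $\M_i$.

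If $\bar a'$ satisfies this formula, we get a finite one-to-one correspondence between summands, preserving tags, together with isomorphisms that carry $\bar a$ to $\bar a'$. The correspondence extends to a permutation of all the summands that preserves tags and isomorphism types. So some automorphism takes $\bar a$ to $\bar a'$.

(b) We use induction on $\gamma$. For $\gamma=0$, the tags and the atomic types of the parts determine the atomic type of the tuple. For $\gamma>0$, take $\delta<\gamma$ and $\bar d$ in $\N$. Answer the root with the root. For each $i$, answer the part $\bar d_i$, even if it is empty, with $\bar c_i$ such that $(\N_i,\bar b_i\bar d_i)\leq_\delta(\M_i,\bar a_i\bar c_i)$. Then apply the induction hypothesis.
\end{proof}

\subsection{Even and odd sums}

\begin{defn}
A pair $(\M^0,\M^1)$ of tagged trees is \emph{$\alpha$-good} if both have rank at most $\alpha$, and either they are isomorphic or each satisfies a $\Sigma_\alpha$ sentence that fails in the other.
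\end{defn}

Suppose we are given pairs $(\M^0_j,\M^1_j)$, for $j\in\omega$. We identify a finite set $F\subseteq\omega$ with its characteristic function. For $e\in\{0,1\}$, let
\[\C_F=\sum_{j\in\omega}\big(j,\M_j^{F(j)}\big),\qquad\qquad
\PP^e=\sum_{|F|\,\equiv\, e\ (\mathrm{mod}\ 2)}(0,\C_F).\]

\begin{lem}[Parity]\label{parity}
Let $\alpha\geq 1$. Suppose the pairs $(\M^0_j,\M^1_j)$ are $\alpha$-good and that, for each $\gamma<\alpha$, we have $\M^0_j\equiv_\gamma\M^1_j$ for all but finitely many $j$. Let $J=\{j:\M^0_j\not\cong\M^1_j\}$.
\begin{enumerate}
\item The pair $(\PP^0,\PP^1)$ is $(\alpha+1)$-good, and $\PP^0\cong\PP^1$ iff $J\neq\omega$.
\item If $J$ is finite, then $SR(\PP^0)\leq\alpha$.
\item $\PP^0\equiv_\alpha\PP^1$.
\item If $J$ is infinite, then every sum with $\PP^0$ as a summand has rank greater than $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\C_F$ has rank at most $\alpha$, by Lemma \ref{sum}(a). Also, $\C_F\cong\C_G$ iff $F\cap J=G\cap J$. For $j\in J$, goodness gives a $\Sigma_\alpha$ sentence $\sigma^e_j$, about the summand with tag $j$, that holds in $\C_G$ iff $G(j)=e$. So, among the trees $\C_G$, the copies of $\C_F$ are picked out by the $\Pi_\alpha$ sentence
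\[\chi_F=\bigwedge_{j\in J}\neg\sigma_j^{1-F(j)}.\]
If $J$ is finite, they are also picked out by the $\Sigma_\alpha$ sentence $\bigwedge_{j\in J}\sigma_j^{F(j)}$. Lemma \ref{sum}(a) now gives $SR(\PP^e)\leq\alpha+1$, and it gives (2).

If some $j$ is not in $J$, then matching $\C_F$ with $\C_{F\triangle\{j\}}$ shows that $\PP^0\cong\PP^1$. If $J=\omega$, then the $\Sigma_{\alpha+1}$ sentence ``some summand with tag $0$ satisfies $\chi_F$'' holds in $\PP^e$ iff $|F|\equiv e\pmod 2$. Taking $F=\emptyset$ and $F=\{0\}$ finishes (1).

For (3) and (4), fix $\gamma<\alpha$ and a tuple $\bar u$ in $\PP^e$. Call $j$ \emph{spare} if $\M^0_j\equiv_\gamma\M^1_j$ and $\bar u$ does not meet the summand with tag $j$ in any $\C_F$. All but finitely many $j$ are spare. Let $H$ be a finite set of spare numbers, and match each $\C_F$ with $\C_{F\triangle H}$. These two trees have the same summands outside $H$, so $\bar u$ has a copy $\bar u^H$ in $\PP^{e'}$, where $e'\equiv e+|H|\pmod 2$. Applying Lemma \ref{sum}(b), first to the trees $\C_F$ and then to their sum, we get
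\begin{equation}\label{flip}
(\PP^e,\bar u)\leq_\gamma(\PP^{e'},\bar u^H).\tag{$\dagger$}
\end{equation}
Since $e$, $\gamma$, and $\bar u$ were arbitrary, the case $|H|=1$ proves (3).

For (4), let $\M$ be a sum with $\PP^0$ as a summand, and let $c_F$ be the root of $\C_F$ in this summand. Consider any $\Sigma_\alpha$ formula true of $c_\emptyset$ in $\M$. It has a disjunct $\exists\bar y\,\psi(x,\bar y)$, where $\psi$ is $\Pi_\gamma$ for some $\gamma<\alpha$, and $\M\models\psi(c_\emptyset,\bar w)$ for some $\bar w$. Let $\bar u$ be the part of $c_\emptyset\bar w$ in $\PP^0$, and let $H$ consist of two spare members of $J$. By \eqref{flip} and Lemma \ref{sum}(b), there is $\bar w'$ with $(\M,c_\emptyset\bar w)\leq_\gamma(\M,c_H\bar w')$. So the formula is true of $c_H$. But $\C_H\not\cong\C_\emptyset$, so $c_H$ is not in the orbit of $c_\emptyset$. Hence this orbit has no $\Sigma_\alpha$ definition.
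\end{proof}

\subsection{The recursion}

From here on, effectiveness is relative to $X$, and ordinals are given by notations. We name each node of an iterated sum by the finite sequence of tags and indices leading to it. Then the relations can be computed from the names, and to build a tree it is enough to enumerate its nodes. The trees we output are infinite, so they can be copied effectively onto $\omega$.

\begin{prop}\label{pairs}
Let $\beta<\alpha$, and let $R\subseteq 2^\omega$ be effective $\Pi_{2\alpha}$. Uniformly in $\alpha$, $\beta$, an index for $R$, and $f\in 2^\omega$, we can build an $\alpha$-good pair $(\M^0,\M^1)$ such that $\M^0\equiv_\beta\M^1$, and $\M^0\cong\M^1$ iff $f\in R$.
\end{prop}

\begin{proof}
We use effective transfinite recursion on $\alpha$. For $\alpha=1$, write $R=\bigcap_iR_i$, where the $R_i$ are uniformly effectively open. Let $\M^e$ be a sum of one-point trees, one for each tag in the set
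\[\{2i+e:i\in\omega\}\cup\{2i+1-e:f\in R_i\},\]
which is c.e.\ in $f$. Both trees have rank $1$, by Lemma \ref{sum}(a), and $\M^0\equiv_0\M^1$ holds trivially. If $f\in R$, the two trees are equal. If $f\notin R_i$, then the tag $2i+e$ occurs in $\M^e$ but not in $\M^{1-e}$, and its occurrence is a $\Sigma_1$ fact.

For $\alpha>1$, write $R=\bigcap_i\bigcup_jR_{ij}$, where $R_{ij}$ is effective $\Pi_{2\gamma_i}$ and $\max(1,\beta)\leq\gamma_i<\alpha$. If $\alpha=\gamma+1$, we can take every $\gamma_i$ to be $\gamma$. If $\alpha$ is a limit, then $2\alpha=\alpha$ and $R$ is an intersection of sets $R_i$ of lower levels, so we can take $R_{ij}=R_i$ and $\gamma_i$ large enough.

Let $\beta_{ij}$ be the largest of the first $j+1$ terms in an effective listing of the ordinals below $\gamma_i$, with repetitions allowed. Applying the recursion to $\gamma_i$, $\beta_{ij}$, and $R_{ij}$, we get a $\gamma_i$-good pair for each $i$ and $j$. For fixed $i$, these pairs satisfy the hypotheses of Lemma \ref{parity} at level $\gamma_i$, with $J=\{j:f\notin R_{ij}\}$. Let $\PP^0_i$ and $\PP^1_i$ be their even and odd sums. This pair is $\alpha$-good, since $\gamma_i+1\leq\alpha$. Moreover, $\PP^0_i\equiv_\beta\PP^1_i$, and $\PP^0_i\cong\PP^1_i$ iff $f\in\bigcup_jR_{ij}$. Put
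\[\M^e=\sum_i(i,\PP^e_i).\]
By Lemma \ref{sum}, both trees have rank at most $\alpha$, and $\M^0\equiv_\beta\M^1$. If $f\in R$, they are isomorphic. Otherwise, $\PP^0_i\not\cong\PP^1_i$ for some $i$. Then $\Sigma_\alpha$ sentences about the summand with tag $i$ separate $\M^0$ and $\M^1$ in both directions.
\end{proof}

\subsection{Completing the proof of Theorem \ref{hard}}

\begin{proof}[Proof of Theorem \ref{hard}]
Write $B=\bigcap_i\bigcup_jR_{ij}$, where the $R_{ij}$ are uniformly effective $\Pi_{2\alpha}$. Passing to finite unions, we may assume that $R_{ij}\subseteq R_{i,j+1}$. Then $f\in B$ iff all of the sets $J_i=\{j:f\notin R_{ij}\}$ are finite.

Let $\beta_j$ be the largest of the first $j+1$ terms in an effective listing of the ordinals below $\alpha$. Apply Proposition \ref{pairs} to $\alpha$, $\beta_j$, and $R_{ij}$. For fixed $i$, the resulting pairs satisfy the hypotheses of Lemma \ref{parity} at level $\alpha$, with $J=J_i$. Let $\PP^0_i$ be their even sum, and let $\M=\sum_i(i,\PP^0_i)$.

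If $f\in B$, then every $\PP^0_i$ has rank at most $\alpha$, by Lemma \ref{parity}(2). So $SR(\M)\leq\alpha$, by Lemma \ref{sum}(a). If $f\notin B$, then some $J_i$ is infinite, so $SR(\M)>\alpha$, by Lemma \ref{parity}(4). Let $\A_f$ be the graph obtained from $\M$ by Theorem \ref{graphs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} R.~Alvir, J.~F.~Knight, and C.~McCoy, Complexity of Scott sentences, \emph{Fund.\ Math.} 251 (2020). arXiv:1807.02715.

\bibitem{AGZ} U.~Andrews, D.~Gonzalez, and H.~Zhu, Infinite belligerent jump inversion and computable Scott analysis, arXiv:2607.10935.

\bibitem{AK} C.~J.~Ash and J.~F.~Knight, \emph{Computable Structures and the Hyperarithmetical Hierarchy}, Elsevier, 2000.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, and N.~Immerman, An optimal lower bound on the number of variables for graph identification, \emph{Combinatorica} 12 (1992).

\bibitem{FRT} J.~N.~Y.~Franklin, D.~Rossegger, and D.~Turetsky, Structural vs.\ computational complexity, arXiv:2606.15196.

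\bibitem{FS} H.~Friedman and L.~Stanley, A Borel reducibility theory for classes of countable structures, \emph{J.\ Symb.\ Logic} 54 (1989).

\bibitem{Gao} S.~Gao, Some dichotomy theorems for isomorphism relations of countable models, \emph{J.\ Symb.\ Logic} 66 (2001).

\bibitem{GHK} D.~Gonzalez, M.~Harrison-Trainor, and J.~F.~Knight, Recovering a structure from its tree of tuples, arXiv:2610.05611.

\bibitem{GK} D.~Gonzalez and J.~F.~Knight, Computable Scott sentences and the Friedman-Stanley embedding, arXiv:2605.04404.

\bibitem{GR} D.~Gonzalez and D.~Rossegger, Scott sentence complexities of linear orderings, arXiv:2305.07126.

\bibitem{HT} M.~Harrison-Trainor, Unfriendly jump inversions, arXiv:2505.23613.

\bibitem{HTMMM} M.~Harrison-Trainor, A.~Melnikov, R.~Miller, and A.~Montalb\'an, Computable functors and effective interpretability, \emph{J.\ Symb.\ Logic} 82 (2017).

\bibitem{HTM} M.~Harrison-Trainor and A.~Montalb\'an, The tree of tuples of a structure, \emph{J.\ Symb.\ Logic} 87 (2022); errata, 2026.

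\bibitem{Karp} C.~Karp, Finite-quantifier equivalence, in \emph{The Theory of Models}, North-Holland, 1965.

\bibitem{KMV} J.~F.~Knight, S.~Miller, and M.~Vanden Boom, Turing computable embeddings, \emph{J.\ Symb.\ Logic} 72 (2007).

\bibitem{KST} J.~K\"obler, U.~Sch\"oning, and J.~Tor\'an, \emph{The Graph Isomorphism Problem: Its Structural Complexity}, Birkh\"auser, 1993.

\bibitem{Mon} A.~Montalb\'an, A robuster Scott rank, \emph{Proc.\ Amer.\ Math.\ Soc.} 143 (2015).

\bibitem{Mbook} A.~Montalb\'an, \emph{Computable Structure Theory: Within the Arithmetic}, Cambridge University Press, 2021.

\bibitem{Tur} D.~Turetsky, Coding in the automorphism group of a computably categorical structure, \emph{J.\ Math.\ Logic} 20 (2020).

\end{thebibliography}

\end{document}
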